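# The Möbius function of lattices of length four

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the order of growth of the Möbius function on lattices of length four. We show that a lattice with $n$ elements and length at most four has $|\mu[\hat0,\hat1]|<4n^{3/2}$. Subspace lattices attain $(1-o(1))n^{3/2}$, so the exponent is best possible. This settles the length-four case of a problem of Lovász and Stanley. The problem for lattices of unrestricted length remains open.

## 1. Introduction

In the exercises to [6, Chapter 3], Stanley asks how large the Möbius function of a lattice with $n$ elements can be, and credits the problem to Lovász. Lattices of subspaces give values of at least $n^{2-\varepsilon}$ for every $\varepsilon>0$, and no substantially better examples are known.

Ziegler [7] solved the corresponding problem for arbitrary bounded posets, where the maximum is exponential, and for graded posets of given rank. He also took up the case of lattices, but did not resolve it. Kozlov [4] studied the extremal problem for posets together with its analogue for Betti numbers. Goaoc, Matoušek, Paták, Safernová and Tancer [3] constructed short inclusion–exclusion formulas, and their result gives a quasi-polynomial upper bound for all lattices.

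Let $M_d(n)$ be the largest value of $|\mu[\hat0,\hat1]|$ over lattices with $n$ elements and length at most $d$. It is classical that $M_3(n)$ has order $n^{3/2}$. The upper bound is the count of Kővári, Sós and Turán [5], and the lower bound comes from projective planes.

In length four, the lattice of subspaces of $\mathbb F_q^4$ again gives order $n^{3/2}$, while a direct count of chains gives only $O(n^2)$. As far as we are aware, the correct order has not previously been determined. We show that the subspace lattices have the correct order.

**Theorem 1.** *For every $n\ge2$ we have $M_4(n)<4n^{3/2}$. Further, $M_4(n)\ge(1-o(1))n^{3/2}$ as $n\to\infty$.*

The lattices in Theorem 1 need not be graded, atomic or Cohen–Macaulay. The proof has to use more than the absence of four-cycles between consecutive levels. We will see that there are posets of length four with that property whose Möbius function has order $n^{5/3}$.

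We start with definitions and notation in Section 2. In Section 3 we cancel chains in Hall's sum, which reduces the problem to counting what we call surplus flags. We also give there the inequality on complements that drives the count. Sections 4 and 5 bound the number of surplus flags, and we prove Theorem 1 in Section 6. We finish with some remarks and questions in Section 7.

## 2. Definitions and notation

Throughout, $L$ is a lattice with $n\ge2$ elements and length at most four, so no chain has more than five elements. We write $\mu[L]=\mu[\hat0,\hat1]$ and $N=\sqrt n$.

Hall's Theorem [6, Proposition 3.8.5] states that
$$\mu[L]=\sum_c(-1)^{|c|},$$
where the sum is over the chains $c$ that contain $\hat0$ and $\hat1$, and $|c|$ is one less than the number of elements of $c$.

An element other than $\hat0$ and $\hat1$ is *proper*. A proper element is

- a *point* if it is an atom but not a coatom,
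- a *plane* if it is a coatom but not an atom, and
- a *line* if it is neither an atom nor a coatom.

Any remaining proper element is both an atom and a coatom, and so is comparable with no other proper element.

We use geometric language, so a point $p$ is *on* a line $\ell$ if $p<\ell$, and $p$ or $\ell$ is *in* a plane $P$ if it is below $P$. We write $a(\ell)$ for the number of points on $\ell$, and $b(\ell)$ for the number of planes containing $\ell$. Both numbers are positive. We let $\Lambda$ be the number of lines, and $E$ the number of covering pairs of proper elements.

If $p$ is a point in a plane $P$, then $t(p,P)$ is the number of lines $\ell$ with $p<\ell<P$. The pair $(p,P)$ is *thick* if $t(p,P)\ge2$. A *flag* is a triple $(p,\ell,P)$ with $p<\ell<P$.

We fix a linear order on the lines in which $a(\ell)$ is non-increasing. Thus an *earlier* line has at least as many points as a later one. A flag $(p,\ell,P)$ is *surplus* if some line earlier than $\ell$ also lies between $p$ and $P$. We write $G$ for the number of surplus flags, so
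$$G=\sum_{p<P}\max\{t(p,P)-1,\,0\}.$$

Finally, let $p$ be a point in a plane $P$. A *complement of $p$ in $P$* is either

- a line in $P$ that does not pass through $p$, or
- a point $q\ne p$ in $P$ such that no line in $P$ passes through both $p$ and $q$.

We write $c(p,P)$ for the number of complements of $p$ in $P$.

## 3. Preliminary lemmas

We begin with the incidence properties of lines, which we will use without further comment.

**Lemma 2.** *Every proper element below a line is a point, and every proper element above a line is a plane. Two distinct lines have at most one point in common, and lie in at most one common plane.*

*Proof.* A line has a proper element below it and a proper element above it. If the first statement failed, then $L$ would have a chain with six elements.

It follows that distinct lines $\ell$ and $\ell'$ are incomparable, so $\ell\wedge\ell'$ is either $\hat0$ or a point. Any common point is at most $\ell\wedge\ell'$, and so is equal to it. The argument for planes is dual. ∎

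We now use a parity-reversing involution to remove part of Hall's sum.

**Lemma 3.** *We have $\mu[L]=G-E+n-3$.*

*Proof.* For each pair $(p,P)$ with $t(p,P)\ge1$, let $\ell$ be the earliest line between $p$ and $P$. Match the chain $\hat0<p<P<\hat1$ with the chain $\hat0<p<\ell<P<\hat1$. Matched chains have opposite parities, so together they contribute zero.

The unmatched chains are as follows.

| Length | Unmatched chains | Contribution |
|---|---|---|
| 1 | $\hat0<\hat1$ | $-1$ |
| 2 | one for each proper element | $n-2$ |
| 3 | one for each covering pair of proper elements | $-E$ |
| 4 | one for each surplus flag | $G$ |

Adding the contributions gives the result. ∎

The next bound is the usual count from [5].

**Lemma 4.** *We have $E\le n^{3/2}+n-2$.*

*Proof.* Let $d_y$ be the number of proper elements covered by a proper element $y$. If $y$ covers two distinct elements, then it is their join, so $\sum_y d_y(d_y-1)\le n^2$. By the Cauchy–Schwarz inequality,
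$$\sum_{y:\,d_y\ge1}(d_y-1)\le\sqrt{n\cdot n^2}.$$
There are at most $n-2$ terms in this sum, and the result follows. ∎

Our last preliminary lemma groups elements according to their join with a fixed atom, as in Weisner's Theorem [6, Corollary 3.9.3].

**Lemma 5.** *For every point $p$ we have $\sum_{P>p}c(p,P)\le n$.*

*Proof.* Let $z$ be a complement of $p$ in $P$, so $z\vee p\le P$. If $z$ is a line, then $z\vee p$ is strictly above a line. If $z$ is a point, then $z\vee p$ is not a point, and by definition it is not a line. In both cases $z\vee p$ is a plane, and so equals $P$. Thus each element of $L$ is a complement of $p$ in at most one plane. ∎

## 4. Thick pairs

In this section we bound the number of thick pairs. The argument here, like that of Lemma 7 below, is in the spirit of the theorem of de Bruijn and Erdős [2] that a non-degenerate linear space has at least as many lines as points. We count non-collinear points together with lines, and so we do not need every two points to be collinear.

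**Lemma 6.** *The number of thick pairs is at most $(2N+1)(n-2-\Lambda)$.*

*Proof.* By Lemma 5, each point $p$ is in at most $N$ planes $P$ with $c(p,P)>N$.

Now fix a plane $P$, and let $T$ be the set of points $p$ in $P$ with $t(p,P)\ge2$ and $c(p,P)\le N$. We claim that $|T|\le2N+1$.

Assume that $T$ is non-empty, and choose $p\in T$ so that $r=t(p,P)$ is as small as possible. Let $u$ be the number of points of $T$ that are complements of $p$ in $P$. Every other point of $T\setminus\{p\}$ is on one of the $r$ lines through $p$ in $P$. Let $\ell$ be one of these lines with the largest number, say $k$, of points of $T\setminus\{p\}$. Then
$$|T|-1\le u+kr.$$

By the choice of $p$, each of these $k$ points is on at least $r-1$ lines in $P$ other than $\ell$. Such a line meets $\ell$ only once. These lines are therefore distinct, and none of them passes through $p$. It follows that
$$c(p,P)\ge u+k(r-1).$$
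Since $r\ge2$, we obtain $|T|-1\le2c(p,P)\le2N$, which proves the claim.

We have now accounted for every thick pair, using at most $N$ for each point and at most $2N+1$ for each plane. The total number of points and planes is at most $n-2-\Lambda$. ∎

## 5. Light and heavy lines

Our aim in this section is to bound $G$. We first show that surplus flags force the points of a line to have many complements on average. This is where we use the order on the lines.

**Lemma 7.** *Let $\ell$ be a line in a plane $P$, let $a=a(\ell)$, and let $B$ be a set of points on $\ell$. Suppose that $(p,\ell,P)$ is surplus for exactly $s$ points $p\in B$. Then*
$$\sum_{p\in B}\min\{c(p,P),\,a^2\}\ \ge\ \tfrac12\,a\,(s-1)\,|B|.$$

*Proof.* We may assume that $s\ge2$. Note that $s\le|B|\le a$. For $q\in B$, set
$$r_q=\min\{t(q,P)-1,\ a/2\}.$$
Fix $p\in B$. We count the two types of complement of $p$ separately.

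*Points.* Choose $s-1$ points $q\in B\setminus\{p\}$ for which $(q,\ell,P)$ is surplus. Through each of them choose a line in $P$ that is earlier than $\ell$. Each chosen line meets $\ell$ exactly once, so the chosen lines are distinct, and none passes through $p$.

Let $U$ be the set of points that are on a chosen line but not on $\ell$. Each chosen line has at least $a-1$ such points, and two chosen lines share at most one point. Hence
$$|U|\ \ge\ (s-1)(a-1)-\binom{s-1}{2}\ =\ (s-1)\Bigl(a-\frac s2\Bigr)\ \ge\ (s-1)\frac a2.$$

If a point of $U$ is not a complement of $p$, then it is on one of the $t(p,P)-1$ lines through $p$ in $P$ other than $\ell$. Each of those lines meets each chosen line at most once, and so contains at most $s-1$ points of $U$. Thus at least $(s-1)(a/2-r_p)$ points are complements of $p$. (When $r_p=a/2$ this bound is trivial.)

*Lines.* For each $q\in B\setminus\{p\}$, there are at least $r_q$ lines through $q$ in $P$ other than $\ell$. These lines are all distinct, and none passes through $p$.

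Combining the two counts, we have $c(p,P)\ge f(p)$, where
$$f(p)=(s-1)\Bigl(\frac a2-r_p\Bigr)+\sum_{q\in B\setminus\{p\}}r_q.$$
Since $0\le r_q\le a/2$ for all $q$, we also have $f(p)\le a^2$. Finally,
$$\sum_{p\in B}f(p)=\tfrac12\,a\,(s-1)\,|B|+(|B|-s)\sum_{q\in B}r_q,$$
and the last term is non-negative. ∎

For a point $p$ on a line $\ell$, we define the *weight*
$$w(p,\ell)=\sum_{P>\ell}\min\{c(p,P),\ a(\ell)^2\}.$$
We say that $\ell$ is *heavy at $p$* if $w(p,\ell)>\frac32\,a(\ell)N$, and *light at $p$* otherwise. A flag $(p,\ell,P)$ is heavy or light according to whether $\ell$ is heavy or light at $p$.

We deal with the light flags first.

**Lemma 8.** *Each line $\ell$ occurs in at most $3N+b(\ell)$ light surplus flags.*

*Proof.* Let $B$ be the set of points at which $\ell$ is light. We may assume that $B$ is non-empty. For each plane $P>\ell$, let $s_P$ be the number of points $p\in B$ such that $(p,\ell,P)$ is surplus. Summing Lemma 7 over these planes gives
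$$\tfrac12\,a(\ell)\,|B|\sum_{P>\ell}(s_P-1)\ \le\ \sum_{p\in B}w(p,\ell)\ \le\ \tfrac32\,a(\ell)\,N\,|B|.$$
Hence $\sum_{P>\ell}s_P\le3N+b(\ell)$. ∎

We now turn to the heavy flags. The following lemma shows that only a few lines can be heavy at any one point.

**Lemma 9.** *For every point $p$, the sum of $a(\ell)$ over the lines $\ell$ that are heavy at $p$ is less than $N$.*

*Proof.* List the lines that are heavy at $p$ in order as $\ell_1,\ell_2,\ldots$. Write $a_i=a(\ell_i)$ and $A_i=a_1+\dots+a_i$, with $A_0=0$. Assume that the lemma is false, and let $m$ be the least index with $A_m\ge N$.

For $i\le m$, let $\mathcal P_i$ be the set of planes that contain $\ell_i$ but none of $\ell_1,\ldots,\ell_{i-1}$. These sets are disjoint. At most $i-1$ planes containing $\ell_i$ are missing from $\mathcal P_i$, and each of them contributes at most $a_i^2$ to $w(p,\ell_i)$. Since $(i-1)a_i\le A_{i-1}$, we have
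$$\sum_{P\in\mathcal P_i}c(p,P)\ \ge\ w(p,\ell_i)-(i-1)a_i^2\ >\ a_i\Bigl(\frac{3N}2-A_{i-1}\Bigr).$$

The intervals $[A_{i-1},A_i]$ with $i\le m$ cover $[0,N]$. On the $i$-th interval, the constant $\frac{3N}2-A_{i-1}$ is positive and is at least $\frac{3N}2-x$. Therefore
$$\sum_{P>p}c(p,P)\ >\ \int_0^N\Bigl(\frac{3N}2-x\Bigr)\,dx\ =\ n.$$
This contradicts Lemma 5. ∎

**Lemma 10.** *The number of heavy surplus flags is at most $\Lambda N+(2N+1)(n-2-\Lambda)$.*

*Proof.* Let $(p,\ell,P)$ be a heavy surplus flag, so $(p,P)$ is thick. We have two cases.

*Case 1: among the lines between $p$ and $P$ that are heavy at $p$, the earliest is $\ell$.* There is at most one such flag for each thick pair. By Lemma 6, there are at most $(2N+1)(n-2-\Lambda)$ flags of this kind.

*Case 2: some earlier line $\ell'$ between $p$ and $P$ is heavy at $p$.* Fix $\ell$ and $p$. Every possible $\ell'$ has $a(\ell')\ge a(\ell)$, so by Lemma 9 there are fewer than $N/a(\ell)$ choices for $\ell'$. The lines $\ell$ and $\ell'$ determine $P$. Since there are $a(\ell)$ choices for $p$, each line $\ell$ occurs in at most $N$ flags of this kind. ∎

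## 6. The growth of the Möbius function

We can now prove the main theorem.

*Proof of Theorem 1.* By Lemmas 8 and 10,
$$G\ \le\ 4\Lambda N+\sum_\ell b(\ell)+(2N+1)(n-2-\Lambda).$$
Every line covers at least one point, and is covered by $b(\ell)$ planes, so $E\ge\Lambda+\sum_\ell b(\ell)$. Lemma 3 now gives
$$\mu[L]\ \le\ 4\Lambda N+(2N+2)(n-2-\Lambda)-1\ <\ 4N(n-2),\tag{1}$$
where we have used $2N+2\le4N$. In the other direction, Lemmas 3 and 4 give
$$\mu[L]\ \ge\ n-3-E\ \ge\ -n^{3/2}-1.$$
It follows that $|\mu[L]|<4n^{3/2}$.

For the lower bound, let $q$ be a prime. The lattice of subspaces of $\mathbb F_q^4$ has length four, has
$$n_q=q^4+3q^3+4q^2+3q+5$$
elements, and has Möbius function $q^6$ (see [6, Example 3.10.2]).

Given a large $n$, take the largest prime $q$ with $n_q\le n$. Add $n-n_q$ new elements, each comparable only with $\hat0$ and $\hat1$. The result is a lattice of length four with $n$ elements. Neither $G$ nor $E$ has changed, so by Lemma 3 its Möbius function is at least $q^6$. By the Prime Number Theorem, $q=(1-o(1))n^{1/4}$, and the result follows. ∎

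A lattice of length four can have about $n^2/4$ flags, as we see by taking a single line with $n/2-O(1)$ points and $n/2-O(1)$ planes. In that example every pair $(p,P)$ has $t(p,P)=1$. If we exclude such pairs, then our bound applies to the number of flags as well.

**Corollary 11.** *If no pair $(p,P)$ has $t(p,P)=1$, then $L$ has fewer than $10n^{3/2}$ flags. In particular, this holds if $L$ is relatively complemented.*

*Proof.* By (1) and Lemmas 3 and 4,
$$G=\mu[L]+E-n+3<4N(n-2)+n^{3/2}+1<5n^{3/2}.$$
Since $t\le2(t-1)$ for $t\ge2$, the number of flags is at most $2G$. ∎

## 7. Concluding remarks

It is natural to wonder whether Theorem 1 follows from the incidence properties in Lemma 2 alone. It does not.

**Proposition 12.** *For infinitely many $n$, there is a bounded poset of length four with $n$ elements that satisfies the conclusions of Lemma 2, and whose Möbius function is $(1+o(1))(n/4)^{5/3}$.*

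*Proof.* We work in the affine space $\mathbb F_q^3$, with coordinates $(x,y,z)$. Take all $q^3$ points, and the $q^3$ planes $z=\alpha x+\beta y+\gamma$. Take also the $2q^3$ lines on which exactly one of $x$ and $y$ is constant. Order these by containment, and add $\hat0$ and $\hat1$, so that $n=4q^3+2$. The conclusions of Lemma 2 are inherited from the affine space.

There are $q^5$ incident pairs $(p,P)$, and each has $t(p,P)=2$, so $G=q^5$. Each line has $q$ points and is in $q$ of the chosen planes, so $E=4q^4$. The proof of Lemma 3 applies without change, and the Möbius function is $q^5-4q^4+4q^3-1$. ∎

The step that fails for these posets is Lemma 5. Two points that differ in both $x$ and $y$ are on none of the chosen lines, but are in $q$ common planes.

Theorem 1 leaves a gap of a factor of four, and we have no examples that improve on the subspace lattices.

**Question 13.** Is $M_4(n)=(1+o(1))n^{3/2}$?

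For fixed $d\ge2$, the lattice of subspaces of $\mathbb F_q^d$ has order $q^{\lfloor d^2/4\rfloor}$ elements, and its Möbius function has absolute value $q^{\binom d2}$. Thus $M_d(n)$ has order at least $n^{2-1/\lceil d/2\rceil}$. By Theorem 1 this is the true order when $d=4$, as it is for $d\le3$.

**Question 14.** Is $M_d(n)=O\bigl(n^{2-1/\lceil d/2\rceil}\bigr)$ for every fixed $d\ge5$?

Our argument does not answer this question. Lemmas 7 and 9 rely on two lines having at most one point and at most one plane in common. In a longer lattice, two elements of the same height can share large parts of their lower and upper intervals. For background on the homology of such intervals we refer the reader to Björner [1].
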